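\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[marginratio=1:1,totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\title{Counting the critical values needed for a wandering domain}
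\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A meromorphic function with finitely many singular values has no wandering domains. We show that this extends to functions with infinitely many critical values, provided that new critical values appear slowly enough, and we find the exact rate. Let $N(r)$ be the number of distinct critical values taken in $\{|z|\le r\}$. Suppose that the pullbacks of discs near infinity stay small and that the function has degree at most $d$ on each of them. If $\int^\infty d^{-N(r)}\,dr/r$ diverges, then every wandering domain is essentially thin in the sense of Ferreira and Rempe; for entire functions with bounded singular set there are none. Nothing is assumed about the singular orbits, and the condition on pullbacks holds for all large multiples of the functions in a broad class.

The criterion is sharp. For large multiples of perturbations of the cosine, moving the critical values at the critical points $\pi k_1,\pi k_2,\dots$ can create a wandering domain if and only if $\sum 2^{-n}\log^+|k_n|<\infty$.
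\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon\Cx\to\Chat$ be a transcendental meromorphic function. Its \emph{Fatou set} is the largest open set on which all iterates are defined and form a normal family, and the complement of this set is the \emph{Julia set} $J(f)$. Given a component $U$ of the Fatou set, we write $U_n$ for the component containing $f^n(U)$. If these components are all different, then $U$ is a \emph{wandering domain}. The \emph{singular values} of $f$ are its critical and asymptotic values, together with their limit points.

Ferreira and Rempe \cite{FR} recently sorted all wandering domains into six types according to their internal dynamics. One of their invariants is the injectivity radius of $U_n$ at $f^n(z)$, for $z\in U$. They call $U$ \emph{essentially thin} if this radius tends to zero along a subsequence, and \emph{essentially thick} otherwise. In particular, $U$ is essentially thick if $U_n$ is simply connected for all large $n$. The classification describes what can happen in a wandering domain. This paper is about the question that precedes it: what must a function have in order to possess one?

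The classical answer is that it must have infinitely many singular values. This is due to Sullivan \cite{Sul} for rational maps, and to the authors of \cite{EL,GK,BKL} for transcendental ones. Bishop \cite{Bis} showed that a bounded infinite set of singular values can be enough, and Mart\'i-Pete and Shishikura \cite{MS} gave examples of finite order. Absence of wandering domains is known for some functions with infinitely many singular values. These either belong to special finite-dimensional families (see \cite{Sta} and \cite[Section~4.5]{Ber}) or satisfy conditions on the orbits of their singular values \cite{BHKMT,MR}. In 2026, Ye \cite{Ye1} found a proof of Sullivan's theorem by hyperbolic area. It also covers entire functions whose singular values accumulate only in the Fatou set, and it has led to the proof that orbits in wandering domains are unbounded \cite{DPU,PRW,Ye2}.

None of these results says \emph{how many} singular values are needed once there are infinitely many. We shall answer this question in terms of the counting function
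\[
N(r)=N(r,f):=\#\{f(c)\colon |c|\le r,\ f'(c)=0\}.
\]
Note that $N$ counts distinct values, so that $N(r,\cos)\le 2$ for all $r$.

A \emph{pullback} of a disc $B\subset\Cx$ is a connected component of $f^{-n}(B)$ for some $n\geq1$.

\begin{defi}\label{def:tame}
Let $d\ge2$. We say that $f$ is \emph{tame at infinity, of degree $d$,} if there are $\alpha\in(0,1)$, $\delta\in(0,1/2]$ and $R\ge1$ such that every pullback $W$ of every disc $D(w,\delta|w|)$ with $|w|\ge R$ has the following properties.
\begin{enumerate}[(i)]
\item $W$ is bounded and simply connected.
\item $f$ takes no value more than $d$ times in $W$, counting multiplicity.
\item $\diam W\le|z|^{1-\alpha}$ whenever $z\in W$ and $|z|\ge R$.
\end{enumerate}
\end{defi}

The pullbacks are not required to shrink, and they may contain critical points. We will see shortly that tameness can be read off from $f$ itself, without iterating. Our main result is the following.

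\begin{thm}\label{thm:main}
Let $f$ be tame at infinity, of degree $d$, and suppose that
\begin{equation}\label{eqn:divergence}
\int_1^\infty d^{-N(r)}\,\frac{dr}{r}=\infty.
\end{equation}
Then $f$ has no essentially thick wandering domain. More precisely, if $U$ is a wandering domain, $z\in U$ and $K>1$, then
\begin{equation}\label{eqn:annuli}
\{w\in\Cx\colon |f^n(z)|/K<|w|<K|f^n(z)|\}\subset U_n
\end{equation}
whenever $|f^n(z)|$ is sufficiently large.
\end{thm}

\begin{cor}\label{cor:none}
Let $f$ be as in Theorem~\ref{thm:main}. Suppose that $f$ is entire with bounded singular set, or that there is $K>1$ such that $J(f)$ meets $\{r<|z|<Kr\}$ for all large $r$. Then $f$ has no wandering domains.
\end{cor}

Since $N$ is non-decreasing, convergence of the integral in \eqref{eqn:divergence} implies that $d^{-N(r)}\log r\to0$. So if a tame function has an essentially thick wandering domain, then
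\[
N(r)-\frac{\log\log r}{\log d}\to+\infty\qquad\text{as }r\to\infty.
\]

To obtain tame functions, we use a condition that does not involve dynamics.

\begin{defi}\label{def:ub}
A transcendental meromorphic function $g$ is \emph{uniformly branched}, of degree $d\geq 2$ and exponent $\beta\in(0,1]$, if there are $C\geq 1$ and $\delta_0\in(0,1/2]$ with the following property. For each $\zeta\in\Cx$, each component $W$ of $g^{-1}\bigl(D(\zeta,\delta_0(1+|\zeta|))\bigr)$ is simply connected, $g$ takes no value more than $d$ times in $W$, and $\diam W\le C(1+|z|)^{1-\beta}$ for all $z\in W$.
\end{defi}

\begin{prop}\label{prop:ub}
Let $g$ be as in Definition~\ref{def:ub}. There is $a_0=a_0(C,\delta_0,\beta)$ such that $ag+b$ is tame at infinity, of degree $d$, whenever $a,b\in\Cx$ and $|a|\ge a_0(1+|b|)^{1-\beta}$.
\end{prop}

The functions $g$ and $ag+b$ have the same counting function. Hence, if $g$ is uniformly branched and satisfies \eqref{eqn:divergence}, then Theorem~\ref{thm:main} applies for \emph{all} of these parameters, however the singular orbits behave.

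\subsection*{The exact threshold for perturbations of the cosine}
Condition \eqref{eqn:divergence} cannot be weakened. For a small absolute constant $\eps_0>0$, let $\mathcal C$ be the class of entire functions $F$ with
\[
|F(z)-\cos z|\le\eps_0e^{|\im z|}\qquad\text{for all }z\in\Cx.
\]
Each $F\in\mathcal C$ has exactly one critical point $c_k$ near each $\pi k$, $k\in\ZZ$, and no others (Lemma~\ref{lem:cos}). For $Z\subset\ZZ$, we set
\[
\mathcal C(Z):=\{F\in\mathcal C\colon F(c_k)=(-1)^k\text{ for all }k\notin Z\}.
\]
In other words, only the critical values with index in $Z$ are allowed to move. If $Z$ is infinite, then $\mathcal C(Z)$ is an infinite-dimensional family.

\begin{thm}\label{thm:cos}
There is an absolute constant $a_0$ with the following property. Let $Z=\{k_1,k_2,\dots\}\subset\ZZ$ be infinite, and listed without repetition so that $|k_n|$ is non-decreasing. Then the family
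\[
\{aF+b\colon F\in\mathcal C(Z),\ |a|\ge a_0,\ b\in\Cx\}
\]
contains a function with a wandering domain if and only if
\begin{equation}\label{eqn:series}
\sum_{n=1}^\infty\frac{\log^+|k_n|}{2^n}<\infty.
\end{equation}
\end{thm}

For example, wandering domains occur when $k_n=\lceil\exp(2^n/n^2)\rceil$ for large $n$, but not when $k_n=\lceil\exp(2^n/n)\rceil$ for large $n$. For every infinite $Z$, the family contains functions whose critical values accumulate in the Julia set; see the remark after Lemma~\ref{lem:parameters}.

We have not been able to remove the tameness assumption. In particular, we do not know whether Theorem~\ref{thm:cos} remains true when all $a\ne0$ are allowed.

\subsection*{Ideas of the proofs}
Suppose that the orbit of a point $z_0$ of the Fatou set is unbounded. We cut out discs around a sparse sequence of orbit points, and consider the points that eventually fall into one of these discs. By tameness, this set can be enlarged slightly to a \emph{nice} set, whose components are simply connected and map properly onto one another. Nice sets are a standard tool in rational dynamics; compare \cite{Riv}.

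We then shrink the discs, one at a time, and follow the component containing $z_0$. On its way to a disc, this component meets each critical value at most once, so it arrives with degree at most $d^{N}$. We show that shrinking a disc by a fixed factor reduces the logarithm of the conformal radius at $z_0$ by at least a fixed multiple of $d^{-N}$. If \eqref{eqn:divergence} holds, these losses add up to infinity, which leaves no room for a Fatou component.

This is reminiscent of the divergent sums of moduli of Branner and Hubbard \cite{BH}, but we have no lower bounds on moduli. We use instead the observation of Ye \cite{Ye1} that a puncture adds at most $2\pi$ to hyperbolic area; see \cite{PRW,Pet,Lim} for other applications. The new step is to compare two nice sets that are very close to each other. The area of one in the other is then as large as the total contribution of the critical values, and the resulting loss of conformal radius has exactly the right size.

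The wandering domain in Theorem~\ref{thm:cos} follows a chain of critical points, as in \cite{Bis,MS}. We prescribe the critical values by sampling in the Paley--Wiener space, so no quasiconformal maps are needed.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects facts about hyperbolic area and pullbacks. In Section~\ref{sec:nice}, we construct the nice sets and prove the key estimate. Theorem~\ref{thm:main} and Corollary~\ref{cor:none} are deduced in Section~\ref{sec:proof}. Section~\ref{sec:ex} contains the proofs of Proposition~\ref{prop:ub} and Theorem~\ref{thm:cos}.

\subsection*{Basic notation}
We write $D(z,r)$ for an open Euclidean disc and $\DD:=D(0,1)$. Distances and diameters are Euclidean. The hyperbolic metric of a domain $\Omega$ has curvature $-1$ and density $\sigma_\Omega$, and $\area_\Omega(X):=\int_X\sigma_\Omega^2$. If $z$ lies in a bounded, simply connected component $\Omega$ of an open set $A$, then $\rad(A,z)$ is the \emph{conformal radius} $|\varphi'(0)|$, where $\varphi\colon\DD\to\Omega$ is conformal and $\varphi(0)=z$. By the Schwarz lemma, it increases with $A$.

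\section{Preliminaries}\label{sec:prelim}

\subsection*{Hyperbolic area}
The first lemma is a version of the basic estimate in \cite{Ye1}.

\begin{lemma}[The area added by punctures]\label{lem:punctures}
Let $Q\subset\Cx$ be a bounded domain and let $E\subset Q$ be finite. Then
\[
\int_{Q\setminus E}\bigl(\sigma_{Q\setminus E}^2-\sigma_Q^2\bigr)\le2\pi\,\#E,
\]
and the integrand is non-negative.
\end{lemma}

\begin{proof}
The integrand is non-negative by the Schwarz--Pick theorem. Let $(P_j)$ be an increasing sequence of finite sets, with $\#P_1\ge2$, whose union is a dense subset of $\Cx\setminus Q$. A sphere with $n\geq 3$ punctures has hyperbolic area $2\pi(n-2)$, so
\[
\int\bigl(\sigma_{\Cx\setminus(P_j\cup E)}^2-\sigma_{\Cx\setminus P_j}^2\bigr)=2\pi\,\#E.
\]
Again the integrand is non-negative. On $Q\setminus E$, the two densities converge to $\sigma_{Q\setminus E}$ and $\sigma_Q$ respectively \cite[Lemma~2.4]{PRW}. The claim follows from Fatou's lemma.
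\end{proof}

We will use the formula $\area_\DD(D(0,\kappa))=4\pi\kappa^2/(1-\kappa^2)$, for $0<\kappa<1$.

\begin{lemma}[Area and conformal radius]\label{lem:radius}
Let $W\subset Q$ be bounded simply connected domains, let $z\in W$, and suppose that $\area_Q(W)\le a<\infty$. Then
\[
\log\frac{\rad(Q,z)}{\rad(W,z)}\ge\frac12\log\Bigl(1+\frac{4\pi}{a}\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $Q=\DD$ and $z=0$. Set $\kappa:=\rad(W,0)$. Expanding the Riemann map of $W$ in a power series shows that $W$ has Euclidean area at least $\pi\kappa^2$. Since $\sigma_\DD$ increases with $|z|$, it follows that $a\ge\area_\DD(D(0,\kappa))=4\pi\kappa^2/(1-\kappa^2)$. This is the stated inequality.
\end{proof}

\subsection*{Pullbacks}
We first record a standard fact.

\begin{lemma}[Simply connected preimages]\label{lem:sc}
Let $W$ be a bounded simply connected domain containing no poles of the non-constant meromorphic function $f$. Let $Q'\subset\Cx$ be a simply connected domain, and let $Q\subset W$ be a component of $f^{-1}(Q')$. Then $Q$ is simply connected and $f\colon Q\to Q'$ is proper.
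\end{lemma}

\begin{proof}
The map is proper because $Q$ is bounded. Let $\gamma\subset Q$ be a Jordan curve. Then $f$ is holomorphic inside $\gamma$, and $f(\gamma)$ has winding number zero around each point outside $Q'$. By the argument principle, $f$ maps the inside of $\gamma$ into $Q'$. So the inside of $\gamma$ lies in $Q$.
\end{proof}

From now until the end of Section~\ref{sec:proof}, $f$ is tame at infinity, with constants $d$, $\alpha$, $\delta$ and $R$. A \emph{far disc} is a disc $D(w,\delta|w|)$ with $|w|\ge R$. We call a domain \emph{admissible} if it is simply connected and lies in a far disc or in a pullback of a far disc.

\begin{lemma}[Admissible domains]\label{lem:admissible}
Let $Q'$ be admissible and let $Q$ be a component of $f^{-1}(Q')$. Then $Q$ is admissible, $Q$ lies in a pullback of a far disc, and $f\colon Q\to Q'$ is proper of degree at most $d$.

Moreover, there is $R_0\ge R$ such that, for $r\ge R_0$, every pullback of a far disc that meets $\overline{D(0,r)}$ lies in $D(0,2r)$.
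\end{lemma}

\begin{proof}
The first part follows from Definition~\ref{def:tame} and Lemma~\ref{lem:sc}. Suppose that a pullback meets $\overline{D(0,r)}$ and contains a point $z$ with $|z|\ge2r$. Then its diameter is at least $|z|/2$, which exceeds $|z|^{1-\alpha}$ if $r$ is large. This contradicts Definition~\ref{def:tame}(iii).
\end{proof}

\subsection*{Unbounded orbits}
We need the following recent theorem, proved by Drach, Pardo-Sim\'on and U\v{c}akar \cite[Theorem~B]{DPU} and by Ye \cite{Ye2}. See also \cite{PRW}.

\begin{thm}[No bounded orbits]\label{thm:unbounded}
Every point in a wandering domain of a transcendental meromorphic function has an unbounded orbit.
\end{thm}

\section{Nice sets and the loss of conformal radius}\label{sec:nice}

Throughout this section, we fix points $w_1,w_2,\dots\in\Cx$, and set
\[
s_i:=|w_i|,\qquad B_i:=D(w_i,\delta s_i),\qquad \ell_i:=(2s_i)^{1-\alpha}.
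\]
We assume that
\begin{equation}\label{eqn:spacing}
s_1\ge2R,\qquad s_{i+1}\ge4s_i\qquad\text{and}\qquad \ell_i\le\delta s_i/2\qquad\text{for all }i\geq 1.
\end{equation}
Then the $B_i$ are pairwise disjoint far discs, and $B_i\subset\{s_i/2<|z|<2s_i\}$. Any pullback of a far disc that meets $B_i$ has diameter at most $\ell_i$.

A \emph{configuration} is a sequence $\rho=(\rho_i)_{i\geq1}$ with $0\le\rho_i\le\delta s_i/2$ and only finitely many non-zero terms.

\begin{lemma}[Nice sets]\label{lem:nice}
One can associate to each configuration $\rho$ an open set $A(\rho)\subset\Cx$ so that the following hold.
\begin{enumerate}[(a)]
\item $f^{-1}(A(\rho))\subset A(\rho)$.
\item If $\rho_i>0$, then $A(\rho)$ has a component $V_i$ with
\[
D(w_i,\rho_i)\subset V_i\subset D(w_i,\rho_i+\ell_i)\subset B_i.
\]
\item Every component of $A(\rho)$ is admissible. Each one other than the $V_i$ is a component of $f^{-1}(Q')$ for some component $Q'$ of $A(\rho)$.
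\item If $\rho_i'\le\rho_i$ for all $i$, then $A(\rho')\subset A(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only indices $i$ with $\rho_i>0$ are considered below. The \emph{hull} of a bounded domain is its union with the bounded components of its complement; it is a simply connected domain.

Set $V_{i,0}:=D(w_i,\rho_i)$ and $A_0:=\bigcup_iV_{i,0}$. Suppose that $A_n$ has been defined and that its components are admissible. By Lemma~\ref{lem:admissible}, the components of $f^{-1}(A_n)$ are admissible and lie in pullbacks of far discs. Let $\Omega_i$ be the union of $D(w_i,\rho_i)$ with all those components of $f^{-1}(A_n)$ that meet this disc. Then $\Omega_i\subset D(w_i,\rho_i+\ell_i)$. Let $V_{i,n+1}$ be the hull of $\Omega_i$, which lies in the same disc, and set
\[
A_{n+1}:=\bigcup_iV_{i,n+1}\cup f^{-1}(A_n).
\]
A component of $f^{-1}(A_n)$ that is not contained in $\Omega_i$ is disjoint from $\Omega_i$, and hence is either contained in $V_{i,n+1}$ or disjoint from it. So the components of $A_{n+1}$ are the $V_{i,n+1}$ together with some components of $f^{-1}(A_n)$. All of these are admissible, and the recursion continues.

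By induction, $V_{i,n}$ and $A_n$ increase with $n$, and also with $\rho$. Define $V_i:=\bigcup_nV_{i,n}$ and $A(\rho):=\bigcup_nA_n$. Then (d) holds, and
\[
A(\rho)=\bigcup_iV_i\cup f^{-1}(A(\rho)),
\]
which gives (a). Every path in $A(\rho)$ lies in some $A_n$, so $V_i$ is a component of $A(\rho)$. This proves (b). Being an increasing union of simply connected domains, $V_i$ is admissible.

Any other component $Q$ of $A(\rho)$ lies in $f^{-1}(A(\rho))$, and by (a) it is a component of this set. So $Q$ is a component of the preimage of a component of $A(\rho)$. Each point of $A_n$ enters $\bigcup_iV_i$ after at most $n$ iterations, so repeating this step leads from $Q$ to some $V_i$. By Lemma~\ref{lem:admissible}, $Q$ is admissible.
\end{proof}

The following proposition is the main estimate of the paper.

\begin{prop}[Shrinking one disc]\label{prop:step}
Let $i\ge1$ and $R_0\le r<s_i$. Let $z_0,z_1,\dots,z_t$ be a piece of an orbit of $f$ with $z_t=w_i$ and $|z_n|\le r$ for $n<t$. Set $N:=N(2r)$ and $M:=N+2$.

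Let $\rho$ and $\rho'$ be configurations that vanish at indices less than $i$, agree at indices greater than $i$, and satisfy
\[
\rho_i\ge2M\ell_i\qquad\text{and}\qquad\rho_i'=\Bigl(1-\frac1M\Bigr)\rho_i.
\]
Then
\[
\log\frac{\rad(A(\rho),z_0)}{\rad(A(\rho'),z_0)}\ge\frac1{4M d^{N}}.
\]
\end{prop}

\begin{proof}
Let $V_j$ and $V_j'$ be the distinguished components of $A(\rho)$ and $A(\rho')$. Let $\tau\le t$ be the first time at which the orbit enters $\bigcup_jV_j'$. For $j>i$ we have $V_j'\subset\{|z|>2s_i\}$, so $z_\tau\in V_i'$.

For $0\le n\le\tau$, let $W_n$ and $Q_n$ be the components of $A(\rho')$ and $A(\rho)$ containing $z_n$. Then $W_n\subset Q_n$, $W_\tau=V_i'$ and $Q_\tau=V_i$. For $n<\tau$, the map $f\colon W_n\to W_{n+1}$ is proper, of some degree $d_n\le d$. The domains $W_0,\dots,W_\tau$ are pairwise disjoint. Indeed, if $W_n=W_m$ with $n<m\leq\tau$, then $W_{n+\tau-m}=W_\tau$, contrary to the choice of $\tau$. The domains $Q_n$ need not be distinct.

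We shall estimate $a_n:=\area_{Q_n}(W_n)$, starting with $n=\tau$. We have
\[
V_i'\subset D(w_i,\kappa\rho_i)\subset D(w_i,\rho_i)\subset V_i,\qquad\text{where }\kappa:=1-\frac1{2M}.
\]
By the Schwarz--Pick theorem,
\begin{equation}\label{eqn:last}
a_\tau\le\frac{4\pi\kappa^2}{1-\kappa^2}\le\frac{2\pi}{1-\kappa}=4\pi M.
\end{equation}

Now let $E:=\{f(c)\colon|c|\le2r,\ f'(c)=0\}$, so that $\#E=N$. Fix $n<\tau$, and let $\tilde Q_n$ be the component of $f^{-1}(Q_{n+1})$ containing $W_n$. By Lemma~\ref{lem:nice}(a), $\tilde Q_n\subset Q_n$. Since $|z_n|\le r$, Lemma~\ref{lem:admissible} shows that $\tilde Q_n\subset D(0,2r)$ and that $f\colon\tilde Q_n\to Q_{n+1}$ is proper. So the critical values of this map belong to $E$. This has two consequences.

First, $d_n=1$ unless $W_{n+1}$ meets $E$, because $W_{n+1}$ is simply connected. As the $W_n$ are disjoint, we obtain
\begin{equation}\label{eqn:degree}
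d_0d_1\cdots d_{\tau-1}\le d^{N}.
\end{equation}

Secondly, $f\colon\tilde Q_n\setminus f^{-1}(E)\to Q_{n+1}\setminus E$ is a covering map. By the Schwarz--Pick theorem,
\[
\sigma_{Q_n}\le\sigma_{\tilde Q_n\setminus f^{-1}(E)}=|f'|\cdot\bigl(\sigma_{Q_{n+1}\setminus E}\circ f\bigr)\qquad\text{on }W_n\setminus f^{-1}(E).
\]
Squaring and integrating over $W_n$ gives
\begin{equation}\label{eqn:recursion}
a_n\le d_n(a_{n+1}+e_{n+1}),\qquad\text{where }e_m:=\int_{W_m\setminus E}\bigl(\sigma^2_{Q_m\setminus E}-\sigma^2_{Q_m}\bigr).
\end{equation}
We group the terms $e_m$ according to the component $Q$ of $A(\rho)$ that contains $W_m$. Since the $W_m$ are disjoint, Lemma~\ref{lem:punctures} yields
\begin{equation}\label{eqn:defect}
\sum_{m=1}^\tau e_m\le\sum_Q2\pi\,\#(E\cap Q)\le2\pi N.
\end{equation}

Combining \eqref{eqn:last}--\eqref{eqn:defect}, we find that
\[
a_0\le d^N(4\pi M+2\pi N)\le6\pi Md^N.
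\]
By Lemma~\ref{lem:radius}, the logarithm in the statement is at least $\frac12\log(1+x)$, where $x:=2/(3Md^N)\le1/3$. As $\log(1+x)\ge3x/4$ in this range, the proposition follows.
\end{proof}

\section{Summing the losses: The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first isolate the one property of the Fatou component that we will use.

\begin{lemma}[Small images]\label{lem:small}
Let $U$ be a Fatou component, let $z_0\in U$, and set $z_n:=f^n(z_0)$. Suppose that, for some $K>1$, the inclusion \eqref{eqn:annuli} with $z=z_0$ fails along a sequence of times for which $|z_n|\to\infty$. Then there is a disc $D_0=D(z_0,r_0)\subset U$ such that
\[
\diam f^t(D_0)\le|z_t|^{1-\alpha}\qquad\text{whenever }|z_t|\ge R.
\]
\end{lemma}

\begin{proof}
Let $n$ range over the given sequence of times. The annulus in \eqref{eqn:annuli} contains $z_n$ but does not lie in $U_n$, so it contains a point $j_n\in J(f)$. Fix $p\in J(f)\cap\Cx$. For large $n$, the functions $(f^n-p)/(j_n-p)$ are holomorphic in $U$, omit $0$ and $1$, and are uniformly bounded at $z_0$. By Montel's theorem, they are equicontinuous at $z_0$. Since $|j_n-p|\le2K|z_n|$ for large $n$, there is a disc $D_0\subset U$ centred at $z_0$ with
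\[
f^n(D_0)\subset D(z_n,\delta|z_n|)
\]
for all large $n$ in the sequence. Given $t$, choose such an $n>t$ with $|z_n|\geq R$. Then $f^t(D_0)$ lies in a pullback of a far disc, and Definition~\ref{def:tame}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ be a wandering domain and $z_0\in U$. Suppose that the assertion about \eqref{eqn:annuli} is false for $z=z_0$, and let $D_0=D(z_0,r_0)$ be given by Lemma~\ref{lem:small}. We shall prove that the integral in \eqref{eqn:divergence} converges.

The orbit $(z_n)$ is unbounded. Choose $r_1\ge\max(R_0,2R,2|z_0|,4)$ so large that
\[
(2s)^{1-\alpha}\le\delta s/2\quad\text{and}\quad\delta s^{\alpha/4}\ge8\qquad\text{for all }s\ge r_1.
\]
Recursively, let $t_i$ be the first time with $|z_{t_i}|>r_i$, and set
\[
w_i:=z_{t_i},\qquad s_i:=|w_i|,\qquad r_{i+1}:=s_i^2.
\]
Then \eqref{eqn:spacing} holds. Write $N_i:=N(2r_i)$ and $M_i:=N_i+2$. Since $N$ is non-decreasing,
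\[
\int_{2r_i}^{2r_{i+1}}d^{-N(r)}\frac{dr}r\le2d^{-N_i}\log s_i.
\]
So it is enough to show that
\begin{equation}\label{eqn:goal}
\sum_{i=1}^\infty d^{-N_i}\log s_i<\infty.
\end{equation}
Call $i$ \emph{good} if $M_i\le s_i^{\alpha/2}$. If $i$ is not good, the $i$-th term of \eqref{eqn:goal} is at most $4\cdot2^{-s_i^{\alpha/2}}\log s_i$. These terms have a finite sum, because $s_{i+1}\ge s_i^2$. It remains to deal with the good indices.

Fix $m\ge1$. We begin with the configuration given by $\rho_i=\delta s_i/2$ for $i\le m+1$ and $\rho_i=0$ for $i>m+1$. For $i=1,\dots,m$ in turn, we will decrease $\rho_i$ to zero, leaving $\rho_{m+1}$ unchanged. By Lemma~\ref{lem:nice}(d), $\rad(A(\rho),z_0)$ never increases during this process. We claim that, at all times,
\begin{equation}\label{eqn:bounds}
r_0\le\rad(A(\rho),z_0)\le2r_1.
\end{equation}
Indeed, $f^{t_{m+1}}(D_0)\subset D(w_{m+1},\rho_{m+1})$ by Lemma~\ref{lem:small}, so $D_0\subset A(\rho)$. On the other hand, $z_0$ lies in none of the discs $B_i$. Hence its component in $A(\rho)$ lies in a pullback of a far disc, and therefore in $D(0,2r_1)$.

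If $i$ is not good, we simply set $\rho_i$ to zero. If $i$ is good, we first multiply $\rho_i$ repeatedly by $1-1/M_i$, for as long as $\rho_i\ge2M_i\ell_i$, and then set it to zero. Put
\[
\lambda_i:=\log\frac{\delta s_i}{4M_i\ell_i}\ge\log\frac{\delta s_i^{\alpha/2}}{8}\ge\frac\alpha4\log s_i.
\]
As $1-1/M_i\ge e^{-2/M_i}$, at least $M_i\lambda_i/2$ multiplications take place. Proposition~\ref{prop:step}, with $r=r_i$ and $t=t_i$, applies to each of them. So, at the $i$-th stage, $\log\rad(A(\rho),z_0)$ decreases by at least
\[
\frac{M_i\lambda_i}2\cdot\frac1{4M_id^{N_i}}\ge\frac\alpha{32}\,d^{-N_i}\log s_i.
\]
By \eqref{eqn:bounds},
\[
\sum_{i\le m,\ i\text{ good}}d^{-N_i}\log s_i\le\frac{32}\alpha\log\frac{2r_1}{r_0}.
\]
The right-hand side does not depend on $m$. This proves \eqref{eqn:goal}, in contradiction with \eqref{eqn:divergence}, and so establishes the assertion about \eqref{eqn:annuli}.

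By Theorem~\ref{thm:unbounded}, there is a sequence of times along which $|z_n|\to\infty$. For large $n$ in this sequence, the circle $\{|w|=|z_n|\}$ lies in $U_n$ and surrounds a point of $J(f)$, so it is not contractible in $U_n$. By \eqref{eqn:annuli}, its hyperbolic length in $U_n$ is at most $\pi^2/\log K$. Since $K$ is arbitrary, the injectivity radius of $U_n$ at $z_n$ tends to zero along the sequence. So $U$ is essentially thin.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:none}]
If $f$ is entire with bounded singular set, then all its Fatou components are simply connected \cite[Proposition~3]{EL}. So any wandering domain would be essentially thick. The second hypothesis is incompatible with \eqref{eqn:annuli} and Theorem~\ref{thm:unbounded}.
\end{proof}

\begin{rmk}
Let $T\subset\Cx$ be bounded, with $f(T)\subset T$. If $r_1$ is large, then $T$ is disjoint from all the sets $A(\rho)$. So the theorem remains true if critical values in $T$ are not counted in $N(r)$.
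\end{rmk}

\section{Examples}\label{sec:ex}

\subsection*{Uniformly branched functions}

\begin{proof}[Proof of Proposition~\ref{prop:ub}]
Let $f=ag+b$. For the purposes of this proof, call a set $Y$ \emph{small} if $(Y-b)/a$ lies in a disc $D(\zeta,\delta_0(1+|\zeta|))$. The disc $D(w,\delta_0|w|/2)$ is small whenever $|w|\ge2|b|$ and $w\neq0$.

Let $Y$ be a small simply connected domain, and let $W$ be a component of $f^{-1}(Y)$. By Definition~\ref{def:ub} and Lemma~\ref{lem:sc}, $W$ is simply connected, $f$ takes no value more than $d$ times in $W$, and $\diam W\le C(1+|z|)^{1-\beta}$ for $z\in W$. There is $C'=C'(C,\delta_0,\beta)$ such that $Cu^{1-\beta}\le C'+\delta_0u$ for all $u\ge0$. Hence
\[
\diam W\le C(1+|b|)^{1-\beta}+C'+\delta_0|z-b|<\delta_0(|a|+|z-b|),
\]
provided that $|a|\geq a_0(1+|b|)^{1-\beta}$ with $a_0:=2(C+C')/\delta_0$. Taking $\zeta=(z-b)/a$, we see that $W$ is small.

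By induction, all pullbacks of $D(w,\delta_0|w|/2)$ have the properties listed above. So Definition~\ref{def:tame} holds with $\delta=\delta_0/2$, $\alpha=\beta/2$ and sufficiently large $R$.
\end{proof}

\subsection*{Perturbations of the cosine}
For the rest of the paper, $\eta:=1/100$, and $C$ denotes absolute constants that may change from line to line.

\begin{lemma}[Functions close to the cosine]\label{lem:cos}
There are $\eps_0,\kappa>0$ such that every $F\in\mathcal C$ has the following properties.
\begin{enumerate}[(a)]
\item $F$ has one critical point $c_k$ in each disc $D(\pi k,\eta)$, which is simple, and no other critical points.
\item $|F''+(-1)^k|\le1/2$ on $D(\pi k,1/2)$, and $|F'+1|\le1/2$ on $D(\pi/2+2\pi k,1/2)$, for all $k\in\ZZ$. Moreover, $|F'(z)|$ and $|F''(z)|$ are at most $2e^{|\im z|}$ for all $z$.
\item If $\dist(u,\pi\ZZ)\ge1/2$ and $|\zeta-\cos u|\le\kappa\eta e^{|\im u|}$, then $F-\zeta$ has exactly one zero in $D(u,\eta)$, counting multiplicity.
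\item $F$ is uniformly branched of degree $2$ and exponent $1$, with constants independent of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h:=F-\cos$. By Cauchy's estimates, $|h'(z)|$ and $|h''(z)|$ are at most $C\eps_0e^{|\im z|}$. This gives (b) when $\eps_0$ is small. For each $\theta>0$, there is $c(\theta)>0$ such that
\begin{equation}\label{eqn:sine}
|\sin z|\ge c(\theta)e^{|\im z|}\qquad\text{whenever }\dist(z,\pi\ZZ)\ge\theta.
\end{equation}
So (a) follows from Rouch\'e's theorem. For the other two claims, we use the identity
\begin{equation}\label{eqn:product}
\cos z-\cos u=-2\sin\frac{z+u}2\,\sin\frac{z-u}2.
\end{equation}

If $\dist(u,\pi\ZZ)\ge1/2$, then \eqref{eqn:sine} and \eqref{eqn:product} give an absolute constant $\kappa>0$ with
\[
|\cos z-\cos u|\ge2\kappa|z-u|e^{|\im u|}\qquad\text{for }|z-u|\le\eta.
\]
Hence (c) follows from Rouch\'e's theorem once $\eps_0<\kappa\eta/2$.

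To prove (d), let $\delta_0\le1/2$, let $B=D(\zeta,\delta_0(1+|\zeta|))$, and let $u$ lie in a component $W$ of $F^{-1}(B)$. Then $1+|\zeta|\le2(1+|F(u)|)\le6e^{|\im u|}$. The set $-u+2\pi\ZZ$ has at most one point in $D(u,1)$. So one of the circles of radius $1/4$ and $1/2$ around $u$ has distance at least $1/8$ from this set. On that circle, $|\cos z-\cos u|\ge\kappa'e^{|\im u|}$, with an absolute constant $\kappa'>0$. On the other hand, for $\zeta'\in B$ and $z$ on the circle,
\[
|(F(z)-\zeta')-(\cos z-\cos u)|\le(3\eps_0+12\delta_0)e^{|\im u|}.
\]
Choose $\eps_0$ and $\delta_0$ so that $3\eps_0+12\delta_0<\kappa'$. By Rouch\'e's theorem, $F-\zeta'$ has no zero on the circle and at most two zeros inside it. So $W$ lies inside the circle, $\diam W\le1$, and $F$ takes no value more than twice in $W$. Finally, $W$ is simply connected by the maximum principle.
\end{proof}

We now fix $\eps_0$ and $\kappa$. Let $a_0$ be the constant that Proposition~\ref{prop:ub} provides for the class $\mathcal C$.

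\begin{proof}[Proof of Theorem~\ref{thm:cos}: necessity of \eqref{eqn:series}]
Let $f=aF+b$, with $F\in\mathcal C(Z)$ and $|a|\ge a_0$. Then $f$ is tame at infinity, of degree $2$. Its critical values are bounded, and it has no finite asymptotic values by Lemma~\ref{lem:cos}(d). So its singular set is bounded.

Set $\nu(r):=\#\{n\colon|k_n|\le r\}$. Since $|c_k|\ge|k|$, we have $N(r)\le\nu(r)+2$. Also $2^{-\nu(r)}=\sum_{n\colon|k_n|>r}2^{-n}$, and hence
\[
4\int_1^\infty2^{-N(r)}\frac{dr}r\ge\int_1^\infty2^{-\nu(r)}\frac{dr}r=\sum_{n=1}^\infty\frac{\log^+|k_n|}{2^n}.
\]
If the series diverges, then $f$ has no wandering domains by Corollary~\ref{cor:none}.
\end{proof}

\subsection*{Prescribing critical values}
For $x\in\ell^2(\ZZ)$, define
\[
h_x(z):=\sum_{k\in\ZZ}x_k\frac{\sin(z-\pi k)}{z-\pi k}\qquad\text{and}\qquad F_x:=\cos+h_x.
\]
The function $h_x$ belongs to the Paley--Wiener space of entire functions of exponential type at most $1$ that are square-integrable on the real line. We use the following standard properties (see e.g.\ \cite[Lecture~20]{Lev}):
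\begin{equation}\label{eqn:PW}
h_x(\pi k)=x_k,\qquad|h_x(z)|\le\|x\|e^{|\im z|},\qquad\sum_{k\in\ZZ}|h_x'(\pi k)|^2\le\|x\|^2.
\end{equation}

For $0<\eps\le\eps_0$, let $\mathcal B:=\{x\in\ell^2(\ZZ)\colon\|x\|\le\eps\}$, with the weak topology. This set is compact, convex and metrisable, and its topology is that of coordinatewise convergence. For $x\in\mathcal B$, we have $F_x\in\mathcal C$. By \eqref{eqn:PW} and Montel's theorem, $x\mapsto F_x$ is continuous for locally uniform convergence. By Hurwitz's theorem, the critical points $c_k=c_k(x)$ depend continuously on $x$.

\begin{lemma}[Prescribing critical values]\label{lem:fixed}
If $\eps$ is sufficiently small, then the following holds. Let $\omega_k\colon\mathcal B\to\Cx$, $k\in\ZZ$, be continuous functions with $\sum_k|\omega_k(x)|^2\le(\eps/2)^2$ for all $x\in\mathcal B$. Then there is $x\in\mathcal B$ such that
\[
F_x(c_k(x))=(-1)^k+\omega_k(x)\qquad\text{for all }k\in\ZZ.
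\]
\end{lemma}

\begin{proof}
Set $q_k(x):=F_x(c_k)-F_x(\pi k)=F_x(c_k)-(-1)^k-x_k$. By Lemma~\ref{lem:cos}(b),
\[
|c_k-\pi k|\le2|F_x'(\pi k)|=2|h_x'(\pi k)|\qquad\text{and}\qquad|q_k(x)|\le|c_k-\pi k|^2.
\]
So $\|q(x)\|\le\sum_k|q_k(x)|\le4\eps^2$ by \eqref{eqn:PW}. If $\eps\le1/8$, then $x\mapsto\omega(x)-q(x)$ is a continuous map of $\mathcal B$ into itself. By the Schauder--Tychonoff theorem it has a fixed point, which is the required $x$.
\end{proof}

We fix such an $\eps$, and an integer $L\geq 1$ with $2\pi L-1\ge\max(a_0,5/\kappa,6)$. Next we choose $a$ and $b$ so that the two values $b\pm a$ are mapped to a repelling fixed point.

Let $\arccos$ denote the principal branch. By Lemma~\ref{lem:cos}(c), $F_x$ has holomorphic inverse branches $G_{-1},G_0,G_1$ on $D(0,1/4)$ with
\[
|G_j(\zeta)-\arccos\zeta-2\pi Lj|<\eta.
\]
These depend continuously on $x$. They take values in $D(\pi/2+2\pi Lj,1/2)$, so they are $2$-Lipschitz by Lemma~\ref{lem:cos}(b).

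\begin{lemma}[Choice of parameters]\label{lem:parameters}
There are continuous functions $a,b,p,t\colon\mathcal B\to\Cx$ with
\[
|a-2\pi L|\le\eta,\qquad|b-\pi/2|\le3\eta,\qquad|p-\pi/2|\le3\eta,\qquad|t|\le\eta,
\]
such that $b\pm a=G_{\pm1}(t)$, and such that $f_x:=aF_x+b$ satisfies
\[
f_x(b\pm a)=f_x(p)=p=at+b.
\]
\end{lemma}

\begin{proof}
The function $(2G_0-G_1-G_{-1})/(G_1-G_{-1})$ is holomorphic on $D(0,1/4)$, and has modulus at most $\eta$ there. By Rouch\'e's theorem it has a unique fixed point $t$, which depends continuously on $x$. Set
\[
a:=\frac{G_1(t)-G_{-1}(t)}2,\qquad b:=\frac{G_1(t)+G_{-1}(t)}2,\qquad p:=G_0(t).
\]
The fixed point equation says that $p=at+b$. Since $F_x$ maps $p$ and $b\pm a$ to $t$, the function $f_x$ maps these three points to $p$. The estimates follow from those for the $G_j$ and from $|\arccos t-\pi/2|\le2\eta$.
\end{proof}

By Lemma~\ref{lem:cos}(b),
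\begin{equation}\label{eqn:expansion}
|f_x(u)-f_x(u')|\ge2|u-u'|\qquad\text{for }u,u'\in D(\pi/2,1/2).
\end{equation}
In particular, $p$ is repelling.

\begin{rmk}
Let $Z$ be any infinite set. We can apply Lemma~\ref{lem:fixed} with arbitrary small constants $\omega_k$ that vanish for $k\notin Z$. If infinitely many of them are non-zero, then $F_x\in\mathcal C(Z)$, and the critical values of $f_x$ accumulate at one or both of the points $b\pm a\in J(f_x)$.
\end{rmk}

\subsection*{Constructing the wandering domain}
The next lemma supplies orbits that lead from near $b\pm a$ to a distant critical point, together with a bound on their expansion.

\begin{lemma}[Connecting orbits]\label{lem:connect}
Let $k\in\ZZ$ with $|k|\ge4L+1$, let $n\ge1$, and fix a sign. Then there are an integer $m\le C(n+\log|k|)$ and a continuous function $y\colon\mathcal B\to\Cx$ such that, for all $x\in\mathcal B$,
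\[
|y-(b\pm a)|\le2^{-n},\qquad f_x^m(y)=c_k,\qquad\sum_{j=0}^{m-1}|\im f_x^j(y)|\le C(n+\log|k|).
\]
\end{lemma}

\begin{proof}
We first construct a backward orbit of $z\mapsto2\pi L\cos z+\pi/2$. Set $u_0:=\pi k$ and $\zeta_j:=(u_j-\pi/2)/(2\pi L)$. Then $\zeta_0$ is real and $2\le|\zeta_0|\le|k|$. Choose $u_1$ with $\cos u_1=\zeta_0$ and $0\le\re u_1\le\pi$. Then $|\im u_1|\geq 1$ and $|u_1-\pi/2|\le C\log|k|$.

For $j\ge1$, set $u_{j+1}:=\arccos\zeta_j$. Inductively, $0\leq\re u_j\leq\pi$ and $|\re\zeta_j|\le1/4$. On the strip $\{|\re\zeta|\le1/4\}$, the derivative of $\arccos$ has modulus at most $4/3$. So
\begin{equation}\label{eqn:reference}
|u_{j+1}-\pi/2|\le\tfrac12|u_j-\pi/2|\qquad\text{for }j\ge1.
\end{equation}
Moreover, $\dist(u_j,\pi\ZZ)\ge1/2$ for all $j\ge1$, since otherwise $\zeta_{j-1}=\cos u_j$ would be within $1/4$ of $1$ or $-1$.

We now shadow this sequence by a backward orbit of $f_x$. Set $v_0:=c_k(x)\in D(u_0,\eta)$. If $v_j\in D(u_j,\eta)$, then
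\[
\Bigl|\frac{v_j-b}a-\zeta_j\Bigr|
=\frac{|(v_j-u_j)+(\pi/2-b)+(2\pi L-a)\zeta_j|}{|a|}
\le\frac{5\eta}{|a|}e^{|\im u_{j+1}|}\le\kappa\eta e^{|\im u_{j+1}|}.
\]
By Lemma~\ref{lem:cos}(c), there is a unique $v_{j+1}\in D(u_{j+1},\eta)$ with $f_x(v_{j+1})=v_j$. Each $v_j$ depends continuously on $x$.

By \eqref{eqn:reference}, there is $1\leq j_0\le C\log|k|$ such that $|u_j-\pi/2|\le1/4$ for $j\ge j_0$. For these $j$ we have $v_j\in D(\pi/2,1/2)$. So $|v_{j_0+n}-p|\le2^{-n}$ by \eqref{eqn:expansion}. The point $(v_{j_0+n}-b)/a$ is within $2^{-n}/|a|$ of $t$, and in particular lies in $D(0,1/4)$. Set
\[
y:=G_{\pm1}\Bigl(\frac{v_{j_0+n}-b}a\Bigr)\qquad\text{and}\qquad m:=j_0+n+1.
\]
Then $|y-(b\pm a)|\le2^{-n}$ and $f_x(y)=v_{j_0+n}$, so $f_x^m(y)=c_k$. Finally, $|\im y|\le1$ and $|\im v_j|\le|u_j-\pi/2|+\eta$, so the last estimate follows from \eqref{eqn:reference}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cos}: sufficiency of \eqref{eqn:series}]
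Choose $n_0$ such that $|k_{n_0}|\ge4L+1$ and $\sum_{n\ge n_0}2^{-n}\le\eps/2$. For $n\ge n_0$, apply Lemma~\ref{lem:connect} with $k=k_{n+1}$ and the sign of $(-1)^{k_n}$, to obtain $m_n$ and $y_n$. Define
\[
\omega_{k_n}(x):=\frac{y_n-b}a-(-1)^{k_n}\qquad\text{for }n\geq n_0,
\]
and $\omega_k:=0$ for all other $k$. Then $|\omega_{k_n}|\le2^{-n}$. Let $x$ be given by Lemma~\ref{lem:fixed}, and set $f:=f_x$. We have $F_x\in\mathcal C(Z)$ and $|a|\ge a_0$, and
\[
f(c_{k_n})=y_n,\qquad f^{m_n}(y_n)=c_{k_{n+1}}\qquad\text{for }n\ge n_0.
\]
It remains to show that $c_{k_{n_0}}$ lies in a wandering domain.

By Lemma~\ref{lem:cos}(b), there is an absolute constant $\Lambda\geq 1$ such that, for $0<\rho\le1$ and $z\in\Cx$,
\[
f(D(c_k,\rho))\subset D(f(c_k),\Lambda\rho^2)\qquad\text{and}\qquad f(D(z,\rho))\subset D\bigl(f(z),\Lambda e^{|\im z|}\rho\bigr).
\]
Define
\[
A_n:=\Lambda^{m_n+1}\exp\Bigl(\sum_{j=0}^{m_n-1}|\im f^j(y_n)|\Bigr).
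\]
If $A_n\rho^2\le1$, then it follows by induction on $j$ that
\begin{equation}\label{eqn:discs}
f^j(D(c_{k_n},\rho))\subset D(f^j(c_{k_n}),A_n\rho^2)\qquad\text{for }1\le j\le m_n+1.
\end{equation}
By Lemma~\ref{lem:connect}, $0\le\log A_n\le C(n+\log|k_{n+1}|)$. So \eqref{eqn:series} allows us to define
\[
\rho_n:=\exp\Bigl(-\sum_{j\ge n}2^{n-j-1}\log A_j\Bigr)\in(0,1].
\]
These radii satisfy $A_n\rho_n^2=\rho_{n+1}$. By \eqref{eqn:discs}, $f^{m_n+1}$ maps $D(c_{k_n},\rho_n)$ into $D(c_{k_{n+1}},\rho_{n+1})$, and all the intermediate images have diameter at most $2$. Hence all forward images of $D(c_{k_{n_0}},\rho_{n_0})$ have diameter at most $2$, and this disc lies in the Fatou set.

The orbit of its centre contains the points $c_{k_n}$, which tend to infinity, and the points $y_n$, which are bounded. In a periodic or preperiodic Fatou component of an entire function, every orbit is bounded or tends to infinity \cite[Section~4]{Ber}. So the disc lies in a wandering domain, and the proof is complete.
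\end{proof}

\end{document}
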